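\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Polynomial bounds on regularity from any fraction of the syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the regularity of a homogeneous ideal is bounded by a polynomial in the largest degree occurring in the first $1/r$ of its resolution, and that the degree of this polynomial depends only on $r$. If the ideal has $\mu\geq 2$ generators and that part of the resolution has regularity at most $\delta$, we deduce the bound $\mu^{2^{\delta+2r}}$. This removes two exponentials from a theorem of Caviglia and De Stefani. We also improve their bound on the projective dimension, and we show by examples that it must remain doubly exponential in $\delta$.
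\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a non-zero proper homogeneous ideal in a standard graded polynomial ring $S=k[x_1,\ldots,x_N]$ over a field, and suppose that $I$ is generated by $\mu$ forms. By the solution of Stillman's conjecture \cite{AH}, the projective dimension and the Castelnuovo--Mumford regularity of $S/I$ are bounded in terms of $\mu$ and the degrees of these forms. The explicit bounds known in general are towers of exponentials \cite{CLM}.

This paper studies how much smaller the bounds become when an initial part of the resolution is known to lie in low degrees. Let $t_i$ be the largest degree of a minimal $i$-th syzygy of $S/I$. For a positive integer $r$, set
\[
\reg_{\frac1r}(S/I)=\max\left\{t_i-i \ \Big|\ 0\leq i\leq \left\lceil \tfrac{\pd(S/I)}{r}\right\rceil\right\}.
\]
Our starting point is the main result of Caviglia and De Stefani.

\begin{theorem}\cite[Theorem 3.9 and Corollary 3.10]{CDS}\label{thm CDS}
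If $\mu\geq 2$ and $\reg_{\frac1r}(S/I)\leq\delta$, then
\[
\pd(S/I)\leq r\cdot\mu^{2^\delta}\qquad\text{and}\qquad \reg(I)\leq(\delta+1)^{2^{\left(r\mu^{2^\delta}-2\right)}}.
\]
\end{theorem}

We know of no later improvement of either inequality, and we improve both. The first step is to bound the length of the top rows of the Betti table. Throughout, we let
\[
\theta=\frac{1+\sqrt7}{2}=1.822\ldots
\]

\begin{theoremx}(see Theorem \ref{thm rows})\label{THM A}
Let $\delta\geq1$ be an integer. If $\beta_{i,i+j}(S/I)\neq0$ for some $j\leq\delta$, then $i\leq\mu^{2^{\delta-1}}$. If $k$ has characteristic zero, then also $i\leq(8\mu)^{\theta^{\delta-1}}$.
\end{theoremx}

The first inequality is only a small refinement of the Gr\"obner basis count in \cite{CDS}. The second lowers the base of the exponent, and its proof uses special linear sections in addition to general ones.

Next we consider the regularity. McCullough \cite[Theorem 4.7]{McC} proved that
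\[
\reg(S/I)\leq\sum_{i=1}^c t_i+\frac{t_1\cdots t_c}{(c-1)!},\qquad\text{where } c=\left\lceil \tfrac N2\right\rceil,
\]
and at the end of that paper he asked whether fewer than half of the syzygies can still give a polynomial bound. Theorem \ref{thm CDS} does not provide one, since it passes through the doubly exponential bound in the number of variables. Linear bounds of this kind are known under extra hypotheses, for instance when $\dim(S/I)\leq1$ \cite[Corollary 4.1]{EHU}, or when $S/I$ is Artinian with a partially linear resolution \cite[Theorem 1.3]{Yang}. We answer McCullough's question for every fixed fraction of the syzygies, with no hypothesis on $I$ or $k$. Below, $e$ is the base of the natural logarithm.

\begin{theoremx}(see Theorem \ref{thm reg} and Corollary \ref{coroll poly})\label{THM B}
Let $p=\pd(S/I)$ and $1\leq c<p$. If $t_i\leq i+\delta$ for all $i\leq c$, then
\[
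\reg(I)\leq\left(2p^2(c+\delta)\right)^{\left(1+\frac1c\right)^{p-c-1}}.
\]
In particular, if $r\geq 1$ and $t=\max\{t_1,\ldots,t_{\lceil p/r\rceil}\}$, then $\reg(I)\leq(4r^2t^3)^{e^{r-1}}$.
\end{theoremx}

For $c=1$ the exponent is $2^{p-2}$, as in the classical bound \cite{CS}. For $r=2$ the second inequality has degree less than $9$ in $t$, whereas McCullough's polynomial has total degree $\lceil N/2\rceil$. His polynomial is linear in each $t_i$, however, so neither result contains the other.

Together, Theorems \ref{THM A} and \ref{THM B} give our main result.

\begin{theoremx}(see Corollary \ref{coroll main})\label{THM C}
Let $I\subseteq S$ be generated by $\mu\geq2$ forms, and let $r,\delta$ be positive integers. If $\reg_{\frac1r}(S/I)\leq\delta$, then
\[
\pd(S/I)\leq r\cdot\mu^{2^{\delta-1}}\qquad\text{and}\qquad\reg(I)\leq\mu^{2^{\delta+2r}}.
\]
If $k$ has characteristic zero, then also $\pd(S/I)\leq r\cdot(8\mu)^{\theta^{\delta-1}}$.
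\end{theoremx}

The regularity bound of Theorem \ref{thm CDS} is doubly exponential in $\mu$ and fourfold exponential in $\delta$. The new one is polynomial in $\mu$ and doubly exponential in $\delta$. The double exponential in $r$ is unavoidable. To see this, take $r=N$ for the Mayr--Meyer ideals \cite{MM,BS}, which have $O(N)$ generators of bounded degree and regularity doubly exponential in $N$. We do not know whether the dependence of the regularity bound on $\delta$ is optimal, nor whether $\mu$ can be removed from it.

For the projective dimension, the double exponential in $\delta$ is necessary even when $r=1$.

\begin{theoremx}(see Theorem \ref{thm examples})\label{THM D}
For every field $k$ and all positive integers $u,h$, there is an ideal $I$ in a polynomial ring $S$ over $k$, generated by $h$ sextics and at most $63u^2$ quadrics, such that
\[
\reg(S/I)\leq8h+3\qquad\text{and}\qquad\pd(S/I)\geq u^{2^{h+1}}.
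\]
\end{theoremx}

These ideals also disprove the conjecture of Ananyan and Hochster that $\mu$ forms of degree at most $d$ generate an ideal of projective dimension at most $C_d\,\mu^d$ (see \cite[Conjecture 11.4]{AH2} and the introduction of \cite{GMM}).

\section{Preliminaries}

We write $\m$ for the homogeneous maximal ideal of the polynomial ring at hand, $\lambda(-)$ for length, and $\beta_{i,j}(M)=\dim_k\Tor_i^S(M,k)_j$. We set $\beta_{i,\leq j}=\sum_{d\leq j}\beta_{i,d}$. For an ideal $J$, we let $J_{\leq j}$ be the ideal generated by its forms of degree at most $j$. Recall that $\reg(M)\leq\rho$ if and only if $H^q_\m(M)_j=0$ whenever $q+j>\rho$, and that $\reg(I)=\reg(S/I)+1$. Betti numbers do not change under field extensions, so until the end of Section \ref{Section main} we assume that $k$ is algebraically closed.

For $n\leq N$ we let $S^{(n)}=S/(x_{n+1},\ldots,x_N)$ and $M^{(n)}=M\otimes_SS^{(n)}$.

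Let $J$ be the generic initial ideal of $I$ in the reverse lexicographic order. For a monomial $w$, let $m(w)$ be the largest index of a variable dividing $w$. We denote by $g_j(I)$ the number of minimal generators of $J$ of degree at most $j$, and by $n_j(I)$ the largest value of $m(w)$ on these generators. If there are none, $n_j(I)=0$.

\begin{remark}\label{rem gin}
We will use the following standard facts; see \cite[Chapter 15]{Eisenbud} and \cite{Peeva}.
\begin{enumerate}
\item The graded Betti numbers of $S/I$ are obtained from those of $S/J$ by consecutive cancellations. In particular $\beta_{i,j}(S/I)\leq\beta_{i,j}(S/J)$, and if $I$ has $\mu$ generators, then
\[
g_{j+1}(I)\leq\mu+\beta_{2,\leq j+1}(S/J).
\]
Moreover $g_2(I)\leq\mu$, because $I_{\leq1}$ and $J_{\leq1}$ have the same Hilbert function.
\item The Taylor resolution gives $\pd(S/J_{\leq j})\leq g_j(I)$ and $\beta_{2,\leq j+1}(S/J)\leq\binom{g_j(I)}2$.
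\item In characteristic zero, $J$ is strongly stable: if $wx_a\in J$ and $b<a$, then $wx_b\in J$. The Eliahou--Kervaire resolution then gives $\pd(S/J_{\leq j})=n_j(I)$ and $\beta_{2,\leq j+1}(S/J)\leq n_j(I)g_j(I)$.
\item In general coordinates, the kernels of multiplication by $x_n$ on $(S/I)^{(n)}$ and on $(S/J)^{(n)}$ have the same Hilbert function.
\end{enumerate}
\end{remark}

The next statement is a form of the Socle Lemma of Huneke and Ulrich \cite{HU}. We include a proof of the version that we need.

\begin{lemma}\label{lemma socle}
Assume that $k$ has characteristic zero. Let $R$ be a standard graded $k$-algebra and $\ell$ a general linear form. If $\ell$ kills a non-zero form of degree at most $j$, then $R/\ell R$ has a non-zero socle element of degree at most $j$.
\end{lemma}
\begin{proof}
Here general means that each map $\ell^a\colon R_i\to R_{i+a}$ with $i+a\leq j+1$ has the largest rank attained by any linear form. Dividing the given form by a power of $\ell$, we find $a\geq1$ and a form $w\notin\ell R$ with $\ell^aw=0$ and $\deg(w)+a\leq j+1$. Choose such a pair with $a$ minimal.

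Let $z$ be a linear form. The rank of $(\ell+\varepsilon z)^a$ on $R_{\deg(w)}$ is constant near $\varepsilon=0$. Hence there is $w'\in R_{\deg(w)}$ with $(\ell+\varepsilon z)^a(w+\varepsilon w')\equiv0$ modulo $\varepsilon^2$, that is, $\ell^{a-1}(azw+\ell w')=0$. It follows that $azw+\ell w'\in\ell R$: this is clear if $a=1$, and it holds by minimality if $a>1$. Thus $zw\in\ell R$ for every $z$.
\end{proof}

A linear form $x$ is \emph{filter regular} on a finitely generated graded module $M$ if $0:_Mx$ has finite length. In general coordinates, $x_n$ is filter regular on $M^{(n)}$ for every $n$. Consequently the Koszul homology modules $\Tor_i^S(M,S^{(n)})$ have finite length for $i>0$.

\begin{lemma}\label{lemma section}
Let $x$ be filter regular on $M$, and let $H=H^0_\m(M)$. Then $\reg(M/H)\leq\reg(M/xM)$, and $\dim_kH_j\leq\lambda(H^0_\m(M/xM))$ for all $j$.
\end{lemma}
\begin{proof}
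Since $x$ is regular on $M'=M/H$, the sequence
\[
0\to H/xH\to M/xM\to M'/xM'\to0
\]
is exact. Its first term has finite length, so $\reg(M')=\reg(M'/xM')\leq\reg(M/xM)$ and $H/xH\subseteq H^0_\m(M/xM)$. The second claim follows by summing the inequalities $\dim_kH_i-\dim_kH_{i-1}\leq\dim_k(H/xH)_i$ over $i\leq j$.
\end{proof}

We call a complex $F\colon 0\to F_b\to\cdots\to F_0\to0$ of finitely generated graded free modules an \emph{approximate resolution} of $M$ if $H_0(F)=M$ and $H_i(F)$ has finite length for $i>0$.

\begin{remark}\label{rem cech}
Let $F$ be an approximate resolution of $M$, and let $\check C$ be the \v Cech complex on the variables.
\begin{enumerate}
\item We have $H^q(F\otimes\check C)\cong H^q_\m(M)$ for $q\geq0$. Indeed, in the spectral sequence $H^a_\m(H_i(F))\Rightarrow H^{a-i}(F\otimes\check C)$ the terms with $a>0$ and $i>0$ vanish, and every differential has such a term as its target.
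\item If $Q$ is a Cohen--Macaulay graded module of dimension $c$, then $H^c_\m(Q)$ is the only cohomology of $Q\otimes\check C$. Therefore $H^q(Q\otimes F\otimes\check C)$ is a subquotient of $F_{c-q}\otimes H^c_\m(Q)$.
\end{enumerate}
\end{remark}

\section{Uniform upper bounds}\label{Section main}

We begin with the projective dimension. The first lemma says that non-membership in a space of dimension less than $g$ can be detected with about $\sqrt g$ well-chosen variables. It was suggested by the rank bound of Barvinok and Pataki for systems of quadratic equations \cite{Barvinok,Pataki}. The proof uses Gerstenhaber's theorem \cite{Ger}: a linear space of nilpotent endomorphisms of $k^b$ has dimension at most $\binom b2$.

\begin{lemma}\label{lemma special}
Assume that $k$ has characteristic zero. Let $L$ be a graded free module over $P=k[y_1,\ldots,y_m]$ with finite-dimensional graded components. Let $W\subseteq L_\alpha$ be a subspace, let $s\in L_\alpha\smallsetminus W$, and let $g\geq\dim_kW+1$ be a real number. Then there is a subspace $Y\subseteq P_1$ of codimension at most $2\sqrt{2g}$ such that $s\notin W+YL$.
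\end{lemma}
\begin{proof}
Let $W'=W+ks$ and $i=\lfloor\sqrt{2g}\rfloor$, so that $\binom{i+2}2>g$. If $m\leq i$ we take $Y=0$, so assume $m>i$. Order the finitely many basis elements of $L$ of degree at most $\alpha$. Let $W_a\subseteq P$ be the space of $a$-th coordinates of those elements of $W'$ whose earlier coordinates vanish. It consists of forms of a single degree, and $\dim_kW_a\leq g$. After a general change of variables, the initial monomials of each $W_a$ form a strongly stable set.

Let $Z$ be the span of $y_{i+1},\ldots,y_m$. We claim that $W'\cap Z^2L=0$. Otherwise some $W_a$ has an initial monomial $wy_jy_{j'}$ with $j,j'>i$. Then all the monomials $wy_ly_{l'}$ with $l\leq l'\leq i+1$ are initial monomials of $W_a$, which contradicts $\binom{i+2}2>g$.

In particular $s\notin W+Z^2L$. Choose a subspace $Y\subseteq Z$ maximal with respect to the condition $s\notin W+Z^2L+YL$. Set $V=Z/Y$ and $b=\dim_kV$. It suffices to show that $b\leq\sqrt{2g}$. We have
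\[
\overline L:=L/(Z^2L+YL)=L'\oplus(V\otimes_kL'),
\]
where $L'$ is the free $k[y_1,\ldots,y_i]$-module on the basis of $L$. Choose a linear functional $\varphi$ on $\overline L_\alpha$ that vanishes on the image of $W$ and takes the value $1$ at the image of $s$. Let $U$ be the intersection of the image of $W'$ with $V\otimes L'$. By the maximality of $Y$, for every non-zero $v\in V$ there is an element $v\otimes w_v\in U$ with $\varphi(v\otimes w_v)=1$.

Now consider
\[
\mathcal N=\{A\in\End_k(V)\mid\varphi((A\otimes1)U)=0\}.
\]
This space has dimension at least $b^2-g$. If $A\in\mathcal N$ and $Av=\xi v$ with $v\neq0$, then $\xi=\varphi(Av\otimes w_v)=0$. So every element of $\mathcal N$ is nilpotent. Gerstenhaber's theorem gives $b^2-g\leq\binom b2$, and hence $b\leq\sqrt{2g}$.
\end{proof}

\begin{lemma}\label{lemma recursion}
Assume that $k$ has characteristic zero, and fix $\mu\geq1$. Let $n_j$ and $g_j$ be the suprema of $n_j(I)$ and $g_j(I)$ over all ideals $I$, in all polynomial rings over $k$, that are generated by at most $\mu$ forms of degree at least two. If $j\geq2$ and $G\geq\max\{g_j,\mu\}+1$ is a real number, then
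\[
n_{j+1}\leq\left(2n_{j-1}+4\sqrt{2G}+1\right)G.
\]
\end{lemma}
\begin{proof}
Let $I$ be such an ideal, in general coordinates, and let $n=n_{j+1}(I)$, which we may assume positive. The initial ideal of $I$ has a minimal generator $w$ of degree at most $j+1$ with $m(w)=n$. By Remark \ref{rem gin}(4), $x_n$ kills a non-zero form of degree at most $j$ in $(S/I)^{(n)}$. Set $S'=S^{(n-1)}$, $I'=IS'$ and $R=S'/I'$. By Lemma \ref{lemma socle}, $R$ has a socle element $s\neq0$ of degree $\alpha\leq j$.

We first find a small linear section on which $s$ survives. Put $I'$ in general coordinates, and let $J'$ be its initial ideal. Set $\nu=n_{j-1}(I')$ and $P=k[x_{\nu+1},\ldots,x_{n-1}]$. The module $L=S'/J'_{\leq j-1}$ is free over $P$, with a basis of monomials in $x_1,\ldots,x_\nu$. Sending each of these monomials to its class in $R$ defines a $P$-linear map $L\to R$. This map is surjective, because the monomials outside $J'$ span $R$. Its kernel $U$ satisfies
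\[
\dim_kU_\alpha=\dim_k(J'/J'_{\leq j-1})_\alpha\leq g_j.
\]
Apply Lemma \ref{lemma special} to $U_\alpha$ and a lift of $s$. We obtain $Y\subseteq P_1$ such that $s\notin YR$, and such that the number $\kappa$ of variables of $\overline S=S'/YS'$ satisfies
\[
\kappa\leq n_{j-1}+2\sqrt{2G}.
\]

Next we bound $\dim_kY$. Let $H$ be the first Koszul homology of $R$ with respect to a basis of $Y$. The elements of $Y\otimes s\subseteq Y\otimes R$ are cycles, while all boundaries lie in $Y\otimes YR$. Hence $\dim_kY\leq\dim_kH_{\alpha+1}$.

Since $H=\Tor_1^P(R,P/YP)\subseteq U/YU$, we have $\dim_kH_\alpha\leq g_j$. Since also $H=\Tor_1^{S'}(R,\overline S)$, there is an exact sequence of $\overline S$-modules
\[
0\to H\to I'/YI'\to I'\overline S\to0.
\]
So the number of minimal generators of $H$ of degree $\alpha+1$ is at most $\mu+\beta_{2,\alpha+1}(\overline S/I'\overline S)$, where the Betti number is taken over $\overline S$. By Remark \ref{rem gin}(1) and (3), applied to $I'\overline S$, this is at most $\mu+\kappa g_j$. Therefore
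\[
\dim_kY\leq\dim_kH_{\alpha+1}\leq\kappa\dim_kH_\alpha+\mu+\kappa g_j\leq2\kappa g_j+\mu.
\]
We conclude that $n=1+\kappa+\dim_kY\leq(2\kappa+1)G$.
\end{proof}

\begin{theorem}\label{thm rows}
Let $I\subseteq S$ be generated by $\mu$ forms, and let $\delta\geq1$ be an integer. If $\beta_{i,i+j}(S/I)\neq0$ for some $j\leq\delta$, then $i\leq\mu^{2^{\delta-1}}$. If $k$ has characteristic zero, then also $i\leq(8\mu)^{\theta^{\delta-1}}$.
\end{theorem}
\begin{proof}
We start as in \cite{CDS}. Let $J$ be the generic initial ideal of $I$. Then $\beta_{i,i+j}(S/J)\neq0$. By the Koszul complex, this number depends only on $J$ in degrees at most $j+1$. Hence
\begin{equation}\label{eq truncation}
i\leq\pd(S/J_{\leq\delta+1})\leq g_{\delta+1}(I).
\end{equation}
Remark \ref{rem gin} gives $g_2(I)\leq\mu$ and $g_{a+1}(I)\leq\mu+\binom{g_a(I)}2$. By induction $g_a(I)\leq\mu^{2^{a-2}}$ for $a\geq2$, which proves the first claim.

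Now let $k$ have characteristic zero, and use the notation of Lemma \ref{lemma recursion}. Set
\[
X_a=(8\mu)^{\theta^{a-2}}\qquad\text{and}\qquad G_a=\tfrac16X_{a+1}^{2/3}.
\]
Since $\theta^2=\theta+\frac32>3$, we have $G_{a+1}=X_aG_a$ and $X_{a-1}\leq X_{a+1}^{1/3}$. Note that $n_1=0\leq X_1$. We claim that, for all $a\geq2$,
\[
n_a\leq X_a\qquad\text{and}\qquad\max\{g_a,\mu\}+1\leq G_a.
\]
For $a=2$ we have $n_2\leq g_2\leq\mu$ and $G_2\geq(8\mu)^{6/5}/6\geq2\mu$. Assume the claim up to $a$. By Remark \ref{rem gin}(1) and (3), and because $\mu+1\leq X_a$,
\[
\max\{g_{a+1},\mu\}+1\leq\mu+1+n_ag_a\leq X_a(g_a+1)\leq G_{a+1}.
\]
By Lemma \ref{lemma recursion},
\[
n_{a+1}\leq\left(2+\tfrac4{\sqrt3}+1\right)X_{a+1}^{1/3}\cdot\tfrac16X_{a+1}^{2/3}\leq X_{a+1}.
\]
This proves the claim. If $I$ contains no linear forms, then \eqref{eq truncation} and Remark \ref{rem gin}(3) give $i\leq n_{\delta+1}\leq(8\mu)^{\theta^{\delta-1}}$.

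In general, let $b=\dim_kI_1$. The minimal resolution of $S/I$ is the tensor product of a Koszul complex on $b$ variables and the resolution of a quotient by at most $\mu-b$ forms of degree at least two in the other variables. Hence $i\leq b+(8(\mu-b))^{\theta^{\delta-1}}\leq(8\mu)^{\theta^{\delta-1}}$.
\end{proof}

\begin{remark}
A non-zero socle element of $S/I$ of degree $\alpha\geq1$ gives $\beta_{N,N+\alpha}(S/I)\neq0$. So Theorem \ref{thm rows} also improves the bound $\pd(S/I)\leq\mu^{2^\alpha}$ of \cite[Theorem 3.3]{CDS}.
\end{remark}

We now come to the regularity. The usual induction on hyperplane sections, as in \cite{BM,CS}, bounds the increase in regularity at each step by a length. The next lemma lets us use essentially the $c$-th root of that length, provided that the $c$-th syzygies have low degree. We find a complete intersection of low degree modulo which the top component of $H^0_\m$ survives. We then compare two spectral sequences, in the manner of Eisenbud, Huneke and Ulrich \cite{EHU}.

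\begin{lemma}\label{lemma key}
Let $S$ have $n$ variables, and let $1\leq c<n$. Let $F$ be an approximate resolution of $M$, and set $H=H^0_\m(M)$. Suppose that $\rho$ and $d\geq1$ are integers such that
\begin{enumerate}
\item $\reg(M/H)\leq\rho$;
\item $F_c$ is generated in degrees at most $c+\rho$;
\item $\dim_kH_j<\binom{d+c}c$ for all $j$.
\end{enumerate}
Then $\reg(M)\leq\rho+(n-c)d$.
\end{lemma}
\begin{proof}
We may assume that $H\neq0$. Let $T$ be its top degree, and set $h=n-c$. By (1), it suffices to show that $T\leq\rho+hd$. Suppose instead that $T>\rho+hd$.

Choose a non-zero linear functional $\varphi$ on $H_T$, and let
\[
V=\{f\in S_d\mid\varphi(fH_{T-d})=0\}.
\]
By (3), $V$ has codimension less than $\binom{d+c}c$ in $S_d$. Thus $S/(V)$ cannot contain a polynomial ring on $c+1$ linear forms, and Noether normalization gives $\dim S/(V)\leq c$. It follows that $h$ general elements $f_1,\ldots,f_h$ of $V$ form a regular sequence. By the definition of $V$,
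\begin{equation}\label{eq survive}
\left[H/(f_1,\ldots,f_h)H\right]_T\neq0.
\end{equation}
Let $K$ be the Koszul complex on this sequence, and let $Q=S/(f_1,\ldots,f_h)$. We compute $H^0(D)_T$ in two ways, where $D=K\otimes F\otimes\check C$.

First, $F\otimes\check C$ is a bounded complex of flat modules, so $D$ is quasi-isomorphic to $Q\otimes F\otimes\check C$. By Remark \ref{rem cech}(2), $H^0(D)$ is a subquotient of $F_c\otimes H^c_\m(Q)$. The top degree of $H^c_\m(Q)$ is $hd-n$. So by (2), $H^0(D)$ vanishes in degrees greater than $c+\rho+hd-n$. In particular $H^0(D)_T=0$.

Second, filtering by the homological degree in $K$ gives a spectral sequence
\[
E_1^{-a,q}=K_a\otimes H^q(F\otimes\check C)\ \Longrightarrow\ H^{q-a}(D),\qquad0\leq a\leq h.
\]
By Remark \ref{rem cech}(1), $E_2^{0,0}=H/(f_1,\ldots,f_h)H$. No non-zero differential leaves this position. For $2\leq a\leq h$, the differential that enters it on page $a$ starts from a subquotient of $K_a\otimes H^{a-1}_\m(M)$, and none enters on later pages. Since $H^{a-1}_\m(M)=H^{a-1}_\m(M/H)$, condition (1) shows that this module vanishes in degrees greater than $ad+\rho-a+1$. In particular it vanishes in degree $T$. By \eqref{eq survive} we get $[E_\infty^{0,0}]_T\neq0$. Hence $H^0(D)_T\neq0$, a contradiction.
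\end{proof}

The minimal syzygies of a linear section of $S/I$ need not satisfy the degree bounds that hold for $S/I$. For this reason we apply the lemma to the restrictions of one fixed resolution.

\begin{theorem}\label{thm reg}
Let $p=\pd(S/I)$, and let $1\leq c<p$ and $\delta\geq 0$ be integers. If $t_i\leq i+\delta$ for all $i\leq c$, then
\[
\reg(I)\leq\left(2p^2(c+\delta)\right)^{\left(1+\frac1c\right)^{p-c-1}}.
\]
\end{theorem}
\begin{proof}
Factoring out a maximal regular sequence of linear forms preserves the Betti numbers, so we may assume that $N=p$. Choose general coordinates, and let $F$ be the minimal free resolution of $R=S/I$. Then $F^{(n)}$ is an approximate resolution of $R^{(n)}$ over $S^{(n)}$, with the same shifts as $F$. For $c\leq n\leq p$ set
\[
\rho_n=\max\{\delta,\reg(R^{(n)})\}\qquad\text{and}\qquad\lambda_n=\lambda(H^0_\m(R^{(n)})).
\]

Apply Remark \ref{rem cech} over $S^{(c)}$, with $Q=S^{(c)}$. It shows that $H^q_\m(R^{(c)})$ is a subquotient of $F_{c-q}^{(c)}\otimes H^c_\m(S^{(c)})$, which vanishes in degrees greater than $\delta-q$. Therefore
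\begin{equation}\label{eq base}
\rho_c=\delta\qquad\text{and}\qquad\lambda_c\leq\binom{c+\delta}c\leq\left(\frac{e(c+\delta)}c\right)^c.
\end{equation}

Let $A=cp^2/2$, and define real numbers $u_c,\ldots,u_p$ by
\[
u_c=\frac{4(c+\delta)}c\qquad\text{and}\qquad Au_n=(Au_{n-1})^{1+\frac1c}.
\]
Then $Au_c=2p^2(c+\delta)>1$, so the sequence is increasing. Moreover $u_n^c=Au_{n-1}^{c+1}$. By \eqref{eq base} we have $\lambda_c\leq u_c^c$. We prove by induction that, for $c<n\leq p$,
\begin{equation}\label{eq induction}
\rho_n\leq\delta+c\binom{n-c+1}2u_{n-1},\qquad\rho_n+1\leq Au_{n-1},\qquad\lambda_n\leq u_n^c.
\end{equation}

Let $H=H^0_\m(R^{(n)})$ and $d=\lfloor cu_{n-1}\rfloor$. By Lemma \ref{lemma section} we have $\reg(R^{(n)}/H)\leq\rho_{n-1}$ and, for every $j$,
\[
\dim_kH_j\leq\lambda_{n-1}\leq u_{n-1}^c<\left(\frac{d+c}c\right)^c\leq\binom{d+c}c.
\]
Since $\rho_{n-1}\geq\delta$, Lemma \ref{lemma key} applies to $F^{(n)}$ with $\rho=\rho_{n-1}$. It gives
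\[
\rho_n\leq\rho_{n-1}+(n-c)c\,u_{n-1}.
\]
The first inequality in \eqref{eq induction} follows from this and the inductive hypothesis, or from $\rho_c=\delta$ when $n=c+1$. Since $\delta+1\leq cu_c/4$, we then get
\[
\rho_n+1\leq c\,u_{n-1}\left(\frac14+\binom p2\right)\leq Au_{n-1}.
\]
Finally, $H$ is concentrated in degrees $0,\ldots,\rho_n$, so
\[
\lambda_n\leq(\rho_n+1)\lambda_{n-1}\leq Au_{n-1}^{c+1}=u_n^c.
\]
This proves \eqref{eq induction}. For $n=p$ we obtain
\[
\reg(I)\leq\rho_p+1\leq Au_{p-1}=(Au_c)^{\left(1+\frac1c\right)^{p-c-1}}.\qedhere
\]
\end{proof}

\begin{corollary}\label{coroll poly}
Let $r$ be a positive integer and $c=\lceil\pd(S/I)/r\rceil$. If $t\geq\max\{c,\reg_{\frac1r}(S/I)\}$, then
\[
\reg(I)\leq(4r^2t^3)^{e^{r-1}}.
\]
In particular, this holds for $t=\max\{t_1,\ldots,t_c\}$.
\end{corollary}
\begin{proof}
Let $p=\pd(S/I)$ and $\delta=\reg_{\frac1r}(S/I)$. If $c=p$, then $\reg(I)=\delta+1\leq 2t$. Otherwise we apply Theorem \ref{thm reg}. Since $p\leq rc$, we have $2p^2(c+\delta)\leq4r^2t^3$ and
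\[
\left(1+\tfrac1c\right)^{p-c-1}\leq e^{(p-c)/c}\leq e^{r-1}.
\]
For the last claim, note that $t_c\geq c$.
\end{proof}

\begin{corollary}\label{coroll main}
Let $I\subseteq S$ be generated by $\mu\geq2$ forms, and let $r,\delta$ be positive integers with $\reg_{\frac1r}(S/I)\leq\delta$. Then
\[
\pd(S/I)\leq r\cdot\mu^{2^{\delta-1}}\qquad\text{and}\qquad\reg(I)\leq\mu^{2^{\delta+2r}}.
\]
If $k$ has characteristic zero, then also $\pd(S/I)\leq r\cdot(8\mu)^{\theta^{\delta-1}}$.
\end{corollary}
\begin{proof}
Let $c=\lceil\pd(S/I)/r\rceil$. Then $\beta_{c,c+j}(S/I)\neq0$ for some $j\leq\delta$. Since $\pd(S/I)\leq rc$, both bounds on the projective dimension follow from Theorem \ref{thm rows}.

The same theorem shows that $t=\mu^{2^{\delta-1}}$ is at least $c$, and clearly $t\geq\max\{\delta,2\}$. As $r\leq2^{r-1}$, we have $4r^2t^3\leq t^{2r+3}$. Moreover $(2r+3)e^{r-1}\leq2\cdot4^r$, by induction on $r$ and because $7e/5<4$. Corollary \ref{coroll poly} now gives $\reg(I)\leq t^{2\cdot4^r}=\mu^{2^{\delta+2r}}$.
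\end{proof}

\section{Lower bounds}

In this section $k$ is an arbitrary field. McCullough \cite{McC2} obtained ideals of large projective dimension by using many variables as the coefficients of a few forms; see also \cite{BMNSSS}. We borrow this idea, with two changes. The coefficients are the generators of an ideal constructed earlier, so that the process can be repeated. The auxiliary algebra is chosen so that the regularity grows only by a constant at each step.

\begin{lemma}\label{lemma step}
Let $B$ be a standard graded $k$-algebra, let $n\geq2$, and let $\q\subseteq B$ be generated by at most $n^4$ quadrics. There are a polynomial ring $P$ over $k$, a sextic $f\in P\otimes_kB$, and an ideal $\q'$ of $B'=(P\otimes_kB)/(f)$ generated by at most $7n^2$ quadrics, such that:
\begin{enumerate}
\item $\reg(B')=\reg(B)+5$;
\item $\reg(B'/\q')\leq\max\{\reg(B)+11,\ \reg(B/\q)+8\}$;
\item if $B/\q$ has depth zero, then so does $B'/\q'$.
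\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be the quotient of $k[y_1,\ldots,y_n,z_1,\ldots,z_n]$ by the quadrics
\[
z_iz_j\ \ (i\leq j),\qquad y_iz_j\ \ (i\neq j),\qquad y_iz_i-y_1z_1\ \ (i>1).
\]
Since $n\geq2$, the ideal $E=(z_1,\ldots,z_n)C$ has the $k$-basis $z_1,\ldots,z_n,y_1z_1$. Also $C/E=k[y_1,\ldots,y_n]$. Let $A=C^{\otimes4}$. It is the quotient of
\[
P=k[y_{a,i},z_{a,i}\mid1\leq a\leq4,\ 1\leq i\leq n]
\]
by $6n^2+2n-4\leq7n^2$ quadrics.

For $\sigma\in\{1,\ldots,n\}^4$, write $y_\sigma=\prod_ay_{a,\sigma_a}$ and $z_\sigma=\prod_az_{a,\sigma_a}$. The ideal $L=E^{\otimes4}$ of $A$ is concentrated in degrees $4$ to $8$. The $z_\sigma$ form a basis of $L_4$. The space $L_8$ is spanned by an element $s\neq0$ such that $y_\sigma z_\sigma=s$ for all $\sigma$, while $y_\sigma z_\tau=0$ for $\sigma\neq\tau$. Index the generators of $\q$ as $q_\sigma$, adding zeros if needed, and set
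\[
f=\sum_\sigma y_\sigma q_\sigma+\sum_{a=1}^4y_{a,1}^6.
\]
Let $\q'$ be generated by the quadrics that define $A$, so that $B'/\q'=(A\otimes B)/(f)$. The form $f$ is monic in $y_{1,1}$, hence regular on $P\otimes B$. This proves (1).

For a non-empty set $\Lambda\subseteq\{1,2,3,4\}$, regard $P_\Lambda=k[y_{a,i}\mid a\in\Lambda,\ 1\leq i\leq n]$ as the quotient of $P$ by the remaining variables. The module $E$ has a filtration with factors $k[-1]$ and $k[-2]$. Taking tensor products, we see that $A/L$ has a finite filtration by graded submodules with factors $P_\Lambda[-j]$, where $\Lambda\neq\emptyset$ and $j\leq6$. On $P_\Lambda\otimes B$, the form $f$ acts as a polynomial that is monic in $y_{a,1}$ for each $a\in\Lambda$. Hence $f$ is regular on $M=(A/L)\otimes B$, and $\reg(M/fM)\leq\reg(B)+11$. By the snake lemma there is an exact sequence
\[
0\to\frac{L\otimes B}{f(L\otimes B)}\to B'/\q'\to M/fM\to0.
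\]
The sixth powers kill $L$, so $f(L\otimes B)=s\otimes\q$. Thus the module on the left contains $(s\otimes B)/(s\otimes\q)\cong(B/\q)[-8]$, on which the variables of $P$ act as zero. This proves (3). The quotient of the module on the left by this submodule has a filtration with factors $B[-j]$, where $j\leq7$. This proves (2).
\end{proof}

\begin{theorem}\label{thm examples}
For all positive integers $u,h$, there is an ideal $I$ in a polynomial ring $S$ over $k$, generated by $h$ sextics and at most $63u^2$ quadrics, such that $\reg(S/I)\leq8h+3$ and $\pd(S/I)\geq u^{2^{h+1}}$.
\end{theorem}
\begin{proof}
Set $m_i=3u^{2^{h-i}}$ for $1\leq i\leq h$. Then $7m_i^2\leq m_{i+1}^4$ for $i<h$. Let $B_0=k[x_1,\ldots,x_m]$, where $m=m_1^4=81u^{2^{h+1}}$, and let $\q_0=x_1\cdot(x_1,\ldots,x_m)$. The ring $B_0/\q_0$ has depth zero and regularity one.

For $i=1,\ldots,h$, let $(B_i,\q_i)$ be obtained from $(B_{i-1},\q_{i-1})$ by Lemma \ref{lemma step} with $n=m_i$. By induction $\reg(B_i)=5i$, and $B_i/\q_i$ has depth zero and regularity at most $8i+3$. The ring $B_h/\q_h$ is the quotient of a polynomial ring $S\supseteq B_0$ by $h$ sextics and at most $7m_h^2=63u^2$ quadrics. By the Auslander--Buchsbaum formula, its projective dimension is $\dim(S)\geq m$.
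\end{proof}

\begin{remark}
If $u^2\geq h$, these ideals have at most $\mu=64u^2$ generators. With $\delta=8h+3$ they satisfy
\[
\reg(S/I)\leq\delta\qquad\text{and}\qquad\pd(S/I)\geq(\mu/64)^{2^{(\delta-3)/8}}.
\]
So $\theta$ cannot be replaced in Theorem \ref{THM C} by a number smaller than $2^{1/8}$. We do not know the optimal value.

For $u=2$ we get at most $h+252$ forms of degree at most six, with $t_2\leq8h+5$ and projective dimension at least $2^{2^{h+1}}$. Hence, already in degree six, the projective dimension has no bound that is polynomial, or even singly exponential, in the number of generators. Huneke asked for a reasonable bound on the projective dimension in terms of $\mu$, $t_1$ and $t_2$ (see the introduction of \cite{CDS}). The same ideals show that any such bound must be at least doubly exponential in $\mu+t_1+t_2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} T.~Ananyan and M.~Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020), 291--309.

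\bibitem{AH2} T.~Ananyan and M.~Hochster, \emph{Strength conditions, small subalgebras, and Stillman bounds in degree $\leq4$}, Trans. Amer. Math. Soc. \textbf{373} (2020), 4757--4806.

\bibitem{Barvinok} A.~Barvinok, \emph{Problems of distance geometry and convex properties of quadratic maps}, Discrete Comput. Geom. \textbf{13} (1995), 189--202.

\bibitem{BM} D.~Bayer and D.~Mumford, \emph{What can be computed in algebraic geometry?}, in Computational Algebraic Geometry and Commutative Algebra (Cortona, 1991), Cambridge Univ. Press, 1993, 1--48.

\bibitem{BS} D.~Bayer and M.~Stillman, \emph{On the complexity of computing syzygies}, J. Symbolic Comput. \textbf{6} (1988), 135--147.

\bibitem{BMNSSS} J.~Beder, J.~McCullough, L.~N\'u\~nez-Betancourt, A.~Seceleanu, B.~Snapp and B.~Stone, \emph{Ideals with larger projective dimension and regularity}, J. Symbolic Comput. \textbf{46} (2011), 1105--1113.

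\bibitem{CDS} G.~Caviglia and A.~De Stefani, \emph{Uniform bounds on projective dimension and Castelnuovo-Mumford regularity}, arXiv:2409.12787.

\bibitem{CLM} G.~Caviglia, Y.~Liang and C.~Meng, \emph{Explicit Stillman bounds for all degrees}, arXiv:2507.19617.

\bibitem{CS} G.~Caviglia and E.~Sbarra, \emph{Characteristic-free bounds for the Castelnuovo--Mumford regularity}, Compos. Math. \textbf{141} (2005), 1365--1373.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{EHU} D.~Eisenbud, C.~Huneke and B.~Ulrich, \emph{The regularity of Tor and graded Betti numbers}, Amer. J. Math. \textbf{128} (2006), 573--605.

\bibitem{Ger} M.~Gerstenhaber, \emph{On nilalgebras and linear varieties of nilpotent matrices, I}, Amer. J. Math. \textbf{80} (1958), 614--622.

\bibitem{GMM} Z.~Greif, P.~Mantero and J.~McCullough, \emph{A linear bound on the projective dimension of height 3 quadratic ideals}, arXiv:2605.15992.

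\bibitem{HU} C.~Huneke and B.~Ulrich, \emph{General hyperplane sections of algebraic varieties}, J. Algebraic Geom. \textbf{2} (1993), 487--505.

\bibitem{MM} E.~Mayr and A.~Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. \textbf{46} (1982), 305--329.

\bibitem{McC2} J.~McCullough, \emph{A family of ideals with few generators in low degree and large projective dimension}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2017--2023.

\bibitem{McC} J.~McCullough, \emph{A polynomial bound on the regularity of an ideal in terms of half of the syzygies}, Math. Res. Lett. \textbf{19} (2012), 555--565.

\bibitem{Pataki} G.~Pataki, \emph{On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues}, Math. Oper. Res. \textbf{23} (1998), 339--358.

\bibitem{Peeva} I.~Peeva, \emph{Graded Syzygies}, Springer, 2011.

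\bibitem{Yang} F.~Yang, \emph{Higher syzygy bundles and the Eisenbud--Huneke--Ulrich conjecture}, arXiv:2606.14596.

\end{thebibliography}

\end{document}
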